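\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \ \emph{#1.}}

\title[Plane waveguides with corners at all angles]
{Plane waveguides with corners:\\ all bound states at all angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet Laplacian on a V-shaped strip of half-opening $\theta$. For every $\theta$, we reduce its discrete spectrum to one scalar equation involving Bessel zeros and a length which is smooth up to $\theta=0$ and explicit there. We deduce complete small angle asymptotics, uniform over all the eigenvalues up to the threshold of the essential spectrum. At every angle, the eigenvalues are simple, the $n$-th eigenfunction has $n$ nodal domains, the threshold is not an eigenvalue, and the number of bound states is $(3\sqrt3-\pi)/(6\theta)$ rounded up or down. We also expand to all orders the angles at which new bound states appear.
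\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivations}
A strip with Dirichlet walls traps waves as soon as it has a corner. This was proved for the right angle in \cite{ESS89} and for all angles in \cite{ABGM91}. Sharp corners trap many modes. These were computed and observed in microwave guides in \cite{CLMM93}, and approximated by conformal mapping and WKB arguments in \cite{SS10,Bit13}.

The small angle limit was analyzed rigorously by Dauge and Raymond \cite{DR12}. Their main theorem gives, for each \emph{fixed} rank $n$, a complete expansion of the $n$-th eigenvalue in powers of $\theta^{1/3}$, where $\theta$ is the half-opening. However the number of bound states is at least of order $\theta^{-1}$, see \cite{DLR12}, so that this theorem describes a vanishing proportion of them. At the other end of the range, Nazarov and Shanin \cite{NS14} showed that there is only one bound state when $\theta>\arctan\sqrt{0.4}\simeq0.564$. Pankrashkin \cite{Pan17} lowered this bound to $\arctan(\sqrt3/4)\simeq0.409$.

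New eigenvalues emerge from the threshold of the essential spectrum along a sequence of critical angles. The solutions at the threshold govern the spectrum of thin broken strips, as shown by Chesnel and Nazarov \cite{CN25}. In \cite[\S4]{CN25} two questions are left open. Can the threshold be an eigenvalue? Is there an angle $\theta<\frac\pi2$ with a bounded and non-decaying solution at the threshold?

In this paper we describe the whole discrete spectrum at every angle. This yields a version of the theorem of \cite{DR12} without any restriction on $n$, and answers both questions.

\subsection{The Dirichlet Laplacian on the broken guide}

\subsubsection{Basic properties}
For $\theta\in(0,\frac\pi2)$, the broken guide of width $\pi$ is
\[
 \Omega_\theta=\Big\{(x_1,x_2)\in\R^2:\ x_1\tan\theta<|x_2|<\Big(x_1+\frac{\pi}{\sin\theta}\Big)\tan\theta\Big\}.
\]
Let $\mu_n(\theta)$, $n\ge1$, be the min-max values of the positive Dirichlet Laplacian on $\Omega_\theta$, and let $N(\theta)$ be the number of those below $1$. A \emph{threshold solution} is a nonzero bounded solution of $-\Delta\psi=\psi$ in $\Omega_\theta$, of class $H^1$ on bounded subsets, which vanishes on $\dr\Omega_\theta$. We rely on the following known facts.

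\begin{prop}\label{P:known}
{\rm(i)} The essential spectrum is $[1,+\infty)$, and $1\le N(\theta)<\infty$.

{\rm(ii)} The function $N$ is non-increasing.

{\rm(iii)} If $\Omega_\theta$ has a threshold solution, then $N$ is not constant in any neighborhood of $\theta$.
\end{prop}

For (i) and (ii), see \cite{ABGM91,DLR12} and \cite[Proposition 1.1]{DR12}. Point (iii) is proved in \cite[\S3.2]{Pan17}. Thus $\mu_n(\theta)$ is an eigenvalue for $n\le N(\theta)$, and equals $1$ for larger $n$. The \emph{critical angles} are
\[
 \theta_n=\sup\{\theta:\ N(\theta)\ge n\},\qquad n\ge2.
\]

\subsubsection{Statement of the main results}
We set once and for all
\[
 \nu=\frac{\pi}{2\theta},\qquad R=\frac{\pi}{\sin\theta},
\]
and we denote by $j_{\nu,n}$ and $j'_{\nu,n}$ the $n$-th positive zeros of the Bessel function $J_\nu$ and of its derivative. A function of $(\la,\theta)\in[\frac14,1]\times[0,\frac\pi2)$ is called \emph{regular} if it is $C^\infty$, up to the boundary, in the variables $(\sqrt{1-\la},\theta)$. Our first result is an exact quantization rule.

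\begin{theorem}\label{T:quant}
There is a positive regular function $L(\la,\theta)$ with the following properties. For all $\theta\in(0,\frac\pi2)$ and $n\ge1$, we have $n\le N(\theta)$ if and only if $j_{\nu,n}<R+L(1,\theta)$. In this case the eigenvalue $\mu_n(\theta)$ is simple, it is the unique solution $\la\in[\frac14,1]$ of
\begin{equation}\label{E:quant}
 \sqrt\la\,\big(R+L(\la,\theta)\big)=j_{\nu,n},
\end{equation}
and it satisfies
\begin{equation}\label{E:interlace}
 j'_{\nu,n}<R\sqrt{\mu_n(\theta)}<j_{\nu,n}.
\end{equation}
Moreover, with the right-hand side extended by continuity at $\la=\frac14$,
\begin{equation}\label{E:L0}
 L(\la,0)=\frac{2}{\sqrt{4\la-1}}\sum_{k\ge2}(-1)^k\arcsin\sqrt{\frac{4\la-1}{k^2-1}}\,.
\end{equation}
\end{theorem}

The function $L$ does not depend on $n$. It is defined in Section \ref{S:length} through a coercive variational problem. Let $L_k(\la)=\frac1{k!}\dr_\theta^kL(\la,0)$ be its Taylor coefficients, and let $\sigma_n(\theta)=(j_{\nu,n}/R)^2$, which is a Dirichlet eigenvalue of the sector of opening $2\theta$ and radius $R$.

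\begin{theorem}\label{T:asym}
{\rm(i)} Let $K\ge0$. For $\theta$ small enough, independently of $n$, the equation
\[
 \sqrt\la\,\Big(R+\sum_{k=0}^K L_k(\la)\theta^k\Big)=j_{\nu,n}
\]
has at most one solution in $[\frac14,1]$. Call it $\mu_n^{[K]}(\theta)$, and set $\mu_n^{[K]}(\theta)=1$ if there is none. Then
\[
 \sup_{n\ge1}\big|\mu_n(\theta)-\mu_n^{[K]}(\theta)\big|\le C_K\,\theta^{K+2}.
\]

{\rm(ii)} There are functions $P_k\in C^\infty([\frac14,1))$, with $P_1(\la)=-\frac2\pi\la L_0(\la)$, such that for every $\eta>0$
\[
 \mu_n(\theta)\underset{\theta\to0}{\sim}\sigma_n(\theta)+\sum_{k\ge1}P_k\big(\sigma_n(\theta)\big)\theta^k,
\]
uniformly over all $n$ such that $\sigma_n(\theta)\le1-\eta$.
\end{theorem}

For fixed $n$, point (ii) gives back the eigenvalue expansion of \cite{DR12}. It also gives the value of the coefficient of $\theta$, stated there to be nonzero. If $z_n$ is the $n$-th zero of $\mathrm{Ai}(-z)$, then
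\begin{equation}\label{E:fixed}
 \mu_n(\theta)=\frac14+z_n\Big(\frac{\theta}{2\pi}\Big)^{2/3}
 -\frac{\theta}{\pi}\sum_{k\ge2}\frac{(-1)^k}{\sqrt{k^2-1}}+\OO(\theta^{4/3}).
\end{equation}

To count the bound states we introduce
\[
 c=\frac{3\sqrt3-\pi}{6}\simeq0.3424,\qquad
 c_0=\frac14+\frac1\pi\sum_{k\ge2}(-1)^k\arcsin\sqrt{\frac{3}{k^2-1}}\simeq0.6242 .
\]

\begin{theorem}\label{T:count}
For all $\theta\in(0,\frac\pi2)$ and all $n\ge2$,
\begin{equation}\label{E:count}
 \Big\lfloor\frac c\theta\Big\rfloor\le N(\theta)\le\Big\lceil\frac c\theta\Big\rceil,
 \qquad\frac cn<\theta_n<\frac c{n-1}.
\end{equation}
Moreover there are coefficients $d_k$ such that
\begin{equation}\label{E:crit}
 \theta_n\underset{n\to\infty}{\sim}\frac{c}{n-c_0}+\sum_{k\ge3}\frac{d_k}{(n-c_0)^k}.
\end{equation}
As $\theta\to0$, the upper and lower limits of $N(\theta)-c/\theta$ are $c_0$ and $c_0-1$.
\end{theorem}

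Both bounds on $N$ in \eqref{E:count} are attained in each interval $(\frac cn,\frac c{n-1})$. The case $n=2$ shows that the bound state is unique for $\theta\ge c$, which improves on \cite{NS14,Pan17}. Our last result settles the two questions of \cite{CN25}.

\begin{theorem}\label{T:nodal}
Let $\theta\in(0,\frac\pi2)$.

{\rm(i)} For $n\le N(\theta)$, the $n$-th eigenfunction has exactly $n$ nodal domains.

{\rm(ii)} The threshold $1$ is not an eigenvalue.

{\rm(iii)} A threshold solution exists if and only if $\theta=\theta_n$ for some $n\ge2$. It is then unique up to a factor, and it does not decay at infinity.
\end{theorem}

\subsection{Related questions}
The constant $c$ is the phase space volume predicted by the one-dimensional Born--Oppenheimer model of \cite{DR12}. The point of Theorem \ref{T:count} is therefore its remainder. The constant $c_0$ depends on the two-dimensional field near the reentrant corner.

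In \cite{DR12} the guide is compared with a triangle, and the sector is mentioned as an alternative. We use the sector, where the variables separate exactly. As in \cite[\S6]{DR12}, the parts of the guide are glued by Dirichlet-to-Neumann operators, and the limiting junction is a strip in which a Neumann condition changes to a Dirichlet one. The key new fact is that the problem becomes coercive, at every angle and up to the threshold, once the Dirichlet-to-Neumann coefficient of the first angular mode is set to zero.

The limiting junction is solved by the classical residue calculus of waveguide theory, see \cite{ML71,LM01}, where arcsine series like \eqref{E:L0} are familiar. Finally, simplicity and critical parameters are known for a straight strip with a Neumann window \cite{ESTV96,BEG02}, a problem to which our results are analogous.

\subsection{Organization of the paper}
Section \ref{S:red} splits the guide into three parts and gathers facts on Bessel functions. Section \ref{S:junc} studies the junction and defines $L$. Section \ref{S:zero} computes $L$ at zero angle. Theorems \ref{T:quant} and \ref{T:asym} are proved in Section \ref{S:quant}, and Theorems \ref{T:count} and \ref{T:nodal} in Section \ref{S:thr}.

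\section{Reductions}\label{S:red}

\subsection{Half-guide and sector}
All functions on the guide are taken real. We place the origin at the convex vertex and the $x$-axis along an outer wall. One half of $\Omega_\theta$ becomes
\[
 \Omega^+=\{(x,y):\ 0<y<\pi,\ x>y\cot\theta\}.
\]
Let $(r,\varphi)$ be the polar coordinates. The symmetry axis is $\varphi=\theta$, and the reentrant corner lies on it at $r=R$. We split $\Omega^+$ into the sector $S$, the junction $E$ and the half-strip $H$:
\begin{gather*}
 S=\{0<r<R,\ 0<\varphi<\theta\},\qquad H=(R+1,\infty)\times(0,\pi),\\
 E=\{0<y<\pi,\ \sqrt{R^2-y^2}<x<R+1\}.
\end{gather*}
In $S$ we use the conformal coordinates $(s,t)\in\R_-\times(0,\pi)$ given by
\[
 r=Re^{\eps s},\qquad\varphi=\eps t,\qquad\mbox{where}\quad\eps=\frac\theta\pi=\frac1{2\nu}.
\]
For $m\ge1$ we set
\[
 e_m(t)=\sqrt{2/\pi}\,\sin\big((m-\tfrac12)t\big),\qquad
 \hat e_m(y)=\sqrt{2/\pi}\,\sin(my),\qquad b_m=\sqrt{m^2-\la}.
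\]
Given a function $u$, we denote by $u_m$ the coefficients in the basis $(e_m)$ of its trace on the arc $r=R$, and by $\hat u_m$ the coefficients in the basis $(\hat e_m)$ of its trace on $x=R+1$.

Let $\la\le1$. A bounded solution of $-\Delta\psi=\la\psi$ with Dirichlet conditions reads in $H$
\begin{equation}\label{E:H}
 \psi=\sum_{m\ge1}\hat\psi_m\,e^{-b_m(x-R-1)}\,\hat e_m(y).
\end{equation}
Such a solution on $\Omega_\theta$ is even with respect to the symmetry axis. Indeed its odd part $\psi^-$ vanishes on $\dr\Omega^+$ and can be extended by zero to $\R\times(0,\pi)$. Green's formula and \eqref{E:H} give
\[
 \int_\R\int_0^\pi\big(|\dr_x\psi^-|^2+|\dr_y\psi^-|^2-\la|\psi^-|^2\big)\,dy\,dx=0.
\]
By Poincar\'e's inequality in $y$ we get $\dr_x\psi^-=0$, hence $\psi^-=0$.

We are thus led to the space $\B(\la,\theta)$ of weak solutions of $-\Delta\psi=\la\psi$ in $\Omega^+$ which are $H^1$ on bounded subsets and bounded at infinity, with Dirichlet conditions on $y=0$ and $y=\pi$ and the Neumann condition on $\varphi=\theta$. For $\la<1$ it is the eigenspace. For $\la=1$ its nonzero elements are the threshold solutions. Each vertical slice of $\Omega^+$ has length at most $\pi$ and a Dirichlet lower end, so there is no spectrum below $\frac14$. From now on $\la\in[\frac14,1]$.

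\subsection{Bessel functions and their zeros}

\subsubsection{Below the turning point}
Let $g_\alpha(z)=zJ_\alpha'(z)/J_\alpha(z)$. The next lemma rests on the classical continued fraction for this quotient.

\begin{lem}\label{L:bessel}
{\rm(i)} Let $\alpha>0$. On $(0,\alpha+1)$, the function $J_\alpha$ is positive, $g_\alpha$ is non-increasing, and
\[
 \sqrt{(\alpha+1)^2-z^2}-1\le g_\alpha(z)\le\alpha .
\]
{\rm(ii)} The function $A(\zeta,h)=h\,g_{1/h}(\zeta/h)$ has a $C^\infty$ extension to $[0,1)\times[0,\infty)$, with $A(\zeta,0)=\sqrt{1-\zeta^2}$.
\end{lem}

\begin{proof}
Put $h=1/\alpha$, $\zeta=z/\alpha$ and $\rho_k=J_{\alpha+k+1}(z)/J_{\alpha+k}(z)$. The recurrence relations give
\[
 h\,g_\alpha(z)=1-\zeta\rho_0,\qquad\rho_{k-1}=T_k(\rho_k),\qquad
 T_k(\rho)=\frac{\zeta}{2+2kh-\zeta\rho}.
\]
For $0<\zeta<1+h$, the map $T_1$ has the fixed point
\[
 \rho_*=\zeta^{-1}\big(1+h-\sqrt{(1+h)^2-\zeta^2}\,\big)\in(0,1).
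\]
Every $T_k$, $k\ge1$, sends $[0,\rho_*]$ into $(0,\rho_*]$, with $T_k'=T_k^2\le\rho_*^2$. For large $k$ we have $J_{\alpha+k}(z)>0$ and $0<\rho_k<\rho_*$. By descending induction, $J_\alpha(z)>0$ and $0<\rho_0\le\rho_*$. Moreover $\rho_0$ is the limit of $\tau_n=T_1\circ\dots\circ T_n(0)$, which increases with $\zeta$. This proves (i).

Now fix $\zeta_0<1$ and let $\zeta,h$ be complex, with $|\zeta|<\zeta_0$ and $\operatorname{Re}h>-(1-\zeta_0)/(2n)$. For $k\le n$ and $|\rho|\le1$ the denominator of $T_k$ has modulus at least $1$, so $|T_k|\le\zeta_0$ and $|T_k'|\le\zeta_0^2$. Hence $\tau_n-\tau_{n-1}$ is holomorphic and bounded by $\zeta_0^{2n-1}$ in this region. By Cauchy's inequalities, its derivatives of order $i$ are $\OO(n^i\zeta_0^{2n})$ for $h\ge0$, locally uniformly in $|\zeta|<\zeta_0$. These bounds are summable, so $\lim\tau_n$ is $C^\infty$ up to $h=0$, where it equals $\rho_*$.
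\end{proof}

\subsubsection{Beyond the turning point}
Let $\nu\ge1$. We recall from \cite[\S\S15.3, 15.31]{Wat44} that $\nu<j'_{\nu,1}<j_{\nu,1}<j'_{\nu,2}<\dots$ and that $|J_\nu(j'_{\nu,n})|$ decreases with $n$. Define
\[
 \Phi_\nu(z)=\frac12+\frac1\pi\arg\big(J_\nu(z)+iY_\nu(z)\big),\qquad
 G_\nu(z)=\frac1\pi\Big(\sqrt{z^2-\nu^2}-\nu\arccos\frac\nu z\Big),
\]
with the continuous determination such that $\Phi_\nu(0^+)=0$. Then $\Phi_\nu$ is increasing, $\Phi_\nu(j_{\nu,n})=n$, and $\Phi_\nu-G_\nu\to\frac14$ as $z\to\infty$.

For $z>\nu$ one has $J_\nu^2+Y_\nu^2<\frac2\pi(z^2-\nu^2)^{-1/2}$, see \cite[\S13.74]{Wat44}. Since $\pi\Phi_\nu'=2/(\pi z(J_\nu^2+Y_\nu^2))$, this means that $\Phi_\nu'>G_\nu'$. As $G_\nu(\nu)=0<\Phi_\nu(\nu)$, we obtain
\begin{equation}\label{E:phase}
 G_\nu(z)<\Phi_\nu(z)<G_\nu(z)+\tfrac14\qquad(z>\nu).
\end{equation}

We also use two classical expansions as $\nu\to\infty$, see \cite[\S\S10.19--10.21]{DLMF}. Debye's expansion gives smooth functions $\phi_k$ such that
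\begin{equation}\label{E:debye}
 \Phi_\nu(\nu z)\sim G_\nu(\nu z)+\frac14+\sum_{k\ge1}\phi_k(z)\nu^{-k},
\end{equation}
locally uniformly in $z>1$. For fixed $n$, the quotient $j_{\nu,n}/\nu$ has a complete expansion in powers of $\nu^{-2/3}$, which starts with
\begin{equation}\label{E:olver}
 j_{\nu,n}/\nu=1+2^{-1/3}z_n\,\nu^{-2/3}+\OO(\nu^{-4/3}).
\end{equation}

\subsection{The modes of the sector}
Let $\omega=\sqrt\la\,\theta/\sin\theta\ge\frac12$. The separated solutions with finite energy in $S$ are $f_m(s)e_m(t)$, where
\begin{equation}\label{E:fm}
 f_m(s)=J_{(2m-1)\nu}\big(\sqrt\la\,Re^{\eps s}\big),\qquad
 f_m''=\big((m-\tfrac12)^2-\omega^2e^{2\eps s}\big)f_m .
\end{equation}
The function $\sin^{-2}\theta-\theta^{-2}$ is increasing on $(0,\frac\pi2]$. Therefore
\begin{equation}\label{E:R}
 4\nu^2<R^2\le4\nu^2+\pi^2-4,
\end{equation}
and $(3\nu+1)^2-R^2\ge16-\pi^2>(12/5)^2$. So Lemma \ref{L:bessel} applies to all the modes $m\ge2$. The coefficients
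\[
 a_m=\frac{f_m'(0)}{f_m(0)}=\eps\,g_{(2m-1)\nu}(\sqrt\la\,R),\qquad m\ge2,
\]
are non-increasing in $\la$, and
\begin{equation}\label{E:am}
 \tfrac75\eps<a_m\le m-\tfrac12,\qquad 0<\frac{f_m(s)}{f_m(0)}\le e^{a_ms}\quad(s\le0).
\end{equation}
Since $\sqrt{(\alpha+1)^2-z^2}-1\ge\sqrt{\alpha^2-z^2}$ for $z\le\alpha$, we also have
\begin{equation}\label{E:am2}
 a_m\ge\sqrt{(m-\tfrac12)^2-\omega^2}\qquad\mbox{if}\quad\omega\le m-\tfrac12 .
\end{equation}
For $\theta=0$ we set $\eps=0$, $\omega=\sqrt\la$ and $a_m=\sqrt{(m-\frac12)^2-\la}$.

\section{The junction problem}\label{S:junc}

Let $V$ be the space of functions in $H^1(E)$ which vanish on $y=0$ and $y=\pi$. On $V$ we consider the quadratic form
\begin{equation}\label{E:q}
 q(u)=\int_E\big(|\nabla u|^2-\la u^2\big)\,dxdy+\sum_{m\ge1}b_m\hat u_m^2+\sum_{m\ge2}a_mu_m^2 .
\end{equation}
The angular mode $m=1$ is left out of the last sum. For $\theta=0$ we take for $E$ the rectangle $Q=(0,1)\times(0,\pi)$, whose left side (with $t=y$) and right side replace the arc and the segment $x=R+1$. The form is bounded, since the trace theorem gives $\sum m(u_m^2+\hat u_m^2)\le C\|u\|^2_{H^1}$.

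\subsection{Coercivity}
The function $w(t)=-t\cot t$ increases from $-1$ to $+\infty$ on $(0,\pi)$.

\begin{lem}\label{L:ground}
For $\theta\in(0,\frac\pi2)$ and $u\in V$,
\begin{equation}\label{E:ground}
 q(u)\ge\int_E|\dr_xu|^2\,dxdy+\eps\int_0^\pi w(t)\,u^2\big|_{r=R}\,dt+\sum_{m\ge2}a_mu_m^2 .
\end{equation}
\end{lem}

\begin{proof}
By density and Fatou's lemma, we may assume that $u$ is smooth and vanishes near $y=0$ and $y=\pi$. We integrate over $E$ the identity
\[
 |\nabla u|^2-u^2=|\dr_xu|^2+|\dr_yu-u\cot y|^2+\dr_y(u^2\cot y).
\]
Only the arc contributes to the boundary term. On it, $y=Y(t):=R\sin\eps t$, the vertical component of the outer normal is $-Y/R$, and the length element is $\eps R\,dt$. The boundary term is thus $\eps\int_0^\pi w(Y(t))u^2dt$. By concavity $Y(t)\ge t$, so that $w(Y(t))\ge w(t)$. We conclude with $\la\le1$ and $b_m\ge0$.
\end{proof}

\begin{prop}\label{P:coer}
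The form $q$ is coercive on $V$ for all $(\la,\theta)\in[\frac14,1]\times[0,\frac\pi2)$.
\end{prop}

\begin{proof}
We have $q(u)+2\|u\|_{L^2}^2\ge\|u\|^2_{H^1}$, and $V$ is compactly embedded in $L^2(E)$. So it suffices to show that $q(u)\le0$ implies $u=0$.

\step{The case $\theta=0$} Poincar\'e's inequality in $y$ gives $\dr_xu=0$ and $u_m=0$ for $m\ge2$. Thus $u=u_1e_1(y)$, and the Dirichlet condition at $y=\pi$ forces $u_1=0$.

\step{The case $\theta>0$} Let $\ell=\frac75$. By \eqref{E:am} and \eqref{E:ground},
\[
 q(u)\ge\int_E|\dr_xu|^2+\eps\Big(\int_0^\pi(w+\ell)u^2\,dt-\ell u_1^2\Big).
\]
By the Cauchy--Schwarz inequality, $\ell u_1^2\le I\int_0^\pi(w+\ell)u^2dt$, where $I=\ell\int_0^\pi e_1^2/(w+\ell)\,dt$. If $I<1$, then $q(u)\le0$ implies that $\dr_xu=0$ and that $u$ vanishes on the arc, whence $u=0$.

It remains to check that
\[
 1-I=\frac2\pi\int_0^\pi\sin^2\frac t2\ \frac{w}{w+\ell}\,dt>0 .
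\]
We pair $t\in(0,\frac\pi2)$ with $\pi-t$. With $B=t\cot t$ and $\rho=t/(\pi-t)$, the two values of the integrand add up to
\[
 \frac{B\cos^2(t/2)}{B+\ell\rho}-\frac{B\sin^2(t/2)}{\ell-B}.
\]
This is positive if and only if $\ell\big(\cos t+(1-\rho)\sin^2\frac t2\big)>B$. Since $1-\rho\ge2\cos t/(\pi-t)$, it is enough that
\[
 \frac75\Big(1+\frac{1-\cos t}{\pi-t}\Big)>\frac t{\sin t}.
\]
For $t\le\frac\pi3$ the right-hand side is less than $1.21$. For $\frac\pi3\le t<\frac\pi2$ it is less than $\frac\pi2$, while the left-hand side is at least $\frac75(1+\frac3{4\pi})>1.7$.
\end{proof}

We can now define
\begin{equation}\label{E:M}
 M(\la,\theta)=\min\{q(u):\ u\in V,\ u_1=1\}>0 .
\end{equation}
The minimizer $U$ is unique and satisfies
\begin{equation}\label{E:EL}
 q(U,v)=Mv_1\qquad\forall v\in V.
\end{equation}
Each term of \eqref{E:q} is non-increasing in $\la$, and so is $M$.

\subsection{Dependence on the parameters}

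\begin{prop}\label{P:smooth}
The function $M$ is regular.
\end{prop}

\begin{proof}
We parametrize $E$ by $(\sigma,t)\in Q$ through
\begin{equation}\label{E:map}
 y=\sigma t+(1-\sigma)R\sin\eps t,\qquad
 x-R=\sigma-(1-\sigma)\big(R-\sqrt{R^2-y^2}\,\big).
\end{equation}
For $\theta<\frac\pi2$, both $(\sigma,t)\mapsto(\sigma,y)$ and $(\sigma,y)\mapsto(x-R,y)$ are diffeomorphisms up to the boundary. They depend smoothly on $\theta\in[0,\frac\pi2)$ and reduce to the identity at $\theta=0$. In these variables the space $V$ and the functionals $u_m$, $\hat u_m$ do not depend on $\theta$, and the integral in \eqref{E:q} has smooth coefficients.

Let $\kappa=\sqrt{1-\la}$. Then $b_1=\kappa$ and $b_m=\sqrt{m^2-1+\kappa^2}$. Moreover
\[
 \frac{a_m}{m-\frac12}=A\Big(\frac{\omega}{m-\frac12},\frac{\eps}{m-\frac12}\Big).
\]
The first argument of $A$ is at most $\pi/5$ if $m\ge3$. It is less than $1$ if $m=2$ and $\theta$ is small, and $a_2$ is clearly smooth for $\theta>0$. By Lemma \ref{L:bessel}(ii), each derivative of $a_m/m$ and $b_m/m$ with respect to $(\kappa,\theta)$ is locally bounded, uniformly in $m$.

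Hence the operator $\mathcal Q:V\to V'$ associated with $q$ is a $C^\infty$ function of $(\kappa,\theta)$ in operator norm. It is invertible by Proposition \ref{P:coer}. If $\Lambda\in V'$ denotes the functional $v\mapsto v_1$, then $M=\langle\Lambda,\mathcal Q^{-1}\Lambda\rangle^{-1}$ and $U=M\mathcal Q^{-1}\Lambda$ are $C^\infty$ too.
\end{proof}

\subsection{The extrapolation length}\label{S:length}
Let $Z$ be the solution on $\R$ of
\begin{equation}\label{E:Z}
 Z''+\big(\omega^2e^{2\eps s}-\tfrac14\big)Z=0,\qquad Z(0)=1,\quad Z'(0)=-M .
\end{equation}
Since $\omega\ge\frac12$, the function $Z$ is concave for $s\ge0$ as long as it is positive. So it decreases to a first positive zero $s_*$, which is simple. By the implicit function theorem, $s_*$ is regular. We set
\begin{equation}\label{E:L}
 L(\la,\theta)=R\,(e^{\eps s_*}-1)\quad\mbox{for }\theta>0,\qquad L(\la,0)=s_* .
\end{equation}
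Because $\eps R=\theta/\sin\theta$, this is a positive regular function.

\section{The junction at zero angle}\label{S:zero}

In this section $\theta=0$, and we prove \eqref{E:L0}. By continuity we may assume $\frac14<\la<1$. Put $p=\sqrt{\la-\frac14}$ and
\[
 \delta=\sum_{m\ge1}\Big(\arctan\frac p{b_m}-\arctan\frac p{a_{m+1}}\Big)
 =\sum_{k\ge2}(-1)^k\arcsin\sqrt{\frac{4\la-1}{k^2-1}} .
\]
The last series alternates with decreasing terms, so $0<\delta<\frac\pi2$.

\begin{prop}\label{P:zero}
We have $M(\la,0)=p\cot\delta$.
\end{prop}

\begin{proof}
\step{Mode matching} For $k\ge1$ we take $v=e^{-b_k\sigma}\sin kt$ in \eqref{E:EL}. Green's formula gives
\[
 (b_k-M)v_1+\sum_{m\ge2}(b_k+a_m)U_mv_m=0,\qquad
 v_m=\sqrt{\frac2\pi}\,\frac{(-1)^{m+k}\,k}{k^2-(m-\frac12)^2}.
\]
The last denominator equals $b_k^2+p^2$ for $m=1$, and $b_k^2-a_m^2$ for $m\ge2$. Hence the meromorphic function
\[
 \mathcal F(\zeta)=\frac{\zeta-M}{\zeta^2+p^2}+\sum_{m\ge2}\frac{(-1)^{m-1}U_m}{\zeta-a_m}
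\]
vanishes at every $b_k$. We recall that $\sum mU_m^2<\infty$. By the Cauchy--Schwarz inequality, $\mathcal F$ is uniformly bounded on the circles $|\zeta|=i+\frac14$, for large integers $i$, and
\[
 \mathcal F(\zeta)=\OO\big(|\zeta|^{-1}\log^{1/2}|\zeta|\big)\qquad\mbox{as}\quad\zeta\to-\infty .
\]

\step{A product with the same zeros and real poles} Let
\[
 \Pi(\zeta)=\prod_{m\ge1}\frac{1-\zeta/b_m}{1-\zeta/a_{m+1}},\qquad
 \Pi_0(\zeta)=\prod_{m\ge1}\frac{1-\zeta/m}{1-\zeta/(m+\frac12)}
 =\frac{\Gamma(\frac32-\zeta)}{\Gamma(\frac32)\Gamma(1-\zeta)}.
\]
Let $\zeta\to\infty$ along the above circles or along the negative axis. We have $b_m=m+\OO(1/m)$ and $a_{m+1}=m+\frac12+\OO(1/m)$, while
\[
 \sum_{m\ge1}\frac1m\Big(\frac1{|m-\zeta|}+\frac1{|m+\frac12-\zeta|}\Big)\to0 .
\]
So $\Pi/\Pi_0$ has a finite nonzero limit. Stirling's formula and the reflection formula then show that $|\Pi(\zeta)|$ is of exact order $|\zeta|^{1/2}$.

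\step{Liouville's theorem} The function $(\zeta^2+p^2)\mathcal F(\zeta)/\Pi(\zeta)$ is entire. It is $\OO(|\zeta|^{3/2})$ on the circles, hence affine. It is $o(|\zeta|)$ on the negative axis, hence a constant, which is real. Evaluating at $\zeta=ip$, we see that $M-ip$ is a real multiple of $\Pi(ip)=|\Pi(ip)|e^{-i\delta}$.
\end{proof}

It follows that $Z(s)=\sin(\delta-ps)/\sin\delta$. Thus $L(\la,0)=\delta/p$, which is \eqref{E:L0}.

In the series $\delta/p$, the first term is $\frac1p(\frac\pi2-\arctan\frac\kappa p)$, where $\kappa=\sqrt{1-\la}$. The sum of the others is smooth in $\la$ near $\la=1$. Therefore
\begin{equation}\label{E:dkappa}
 \dr_\kappa L=-\tfrac43\qquad\mbox{at}\quad(\kappa,\theta)=(0,0).
\end{equation}

\section{Eigenvalues of the waveguide}\label{S:quant}

\subsection{Reduction to a scalar equation}
For $\theta>0$ we write
\[
 \Xi(\la)=\sqrt\la\,\big(R+L(\la,\theta)\big)=\sqrt\la\,Re^{\eps s_*}.
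\]

\begin{prop}\label{P:scalar}
The space $\B(\la,\theta)$ is nontrivial if and only if $J_\nu(\Xi(\la))=0$. It is then spanned by the function $\psi$ equal to $U$ in $E$, to \eqref{E:H} in $H$, and in $S$ to
\begin{equation}\label{E:psi}
 \psi=Z(s)e_1(t)+\sum_{m\ge2}U_m\frac{f_m(s)}{f_m(0)}e_m(t),\qquad Z=\frac{f_1}{f_1(0)} .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi\in\B(\la,\theta)$ and $u=\psi|_E$. In $S$ we have $\psi=\sum\gamma_mf_m(s)e_m(t)$, with $\gamma_mf_m(0)=u_m$. Applying Green's formula in $S$ and in $H$, we turn the weak formulation into
\begin{equation}\label{E:red}
 q(u,v)=-\gamma_1f_1'(0)\,v_1\quad\forall v\in V,\qquad u_1=\gamma_1f_1(0).
\end{equation}
Conversely, any solution $(u,\gamma_1)$ of \eqref{E:red} extends by these series to an element of $\B(\la,\theta)$. The series in $S$ converges in $H^1$, because by \eqref{E:fm} and \eqref{E:am} the energy of $f_me_m/f_m(0)$ is $\OO(m)$.

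By coercivity and \eqref{E:EL}, the first equation in \eqref{E:red} means that $u=-\gamma_1f_1'(0)U/M$. The second one then reads $\gamma_1\big(f_1'(0)+Mf_1(0)\big)=0$. So there is a nonzero solution, unique up to a factor, exactly when $f_1'(0)+Mf_1(0)=0$. Since $f_1$ and $Z$ solve the same differential equation, this holds if and only if they are proportional, that is, if and only if $f_1(s_*)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:quant}}
In the variable $z=\sqrt\la\,Re^{\eps s}$, the function $Z$ solves Bessel's equation of order $\nu$. Hence $g^\la=z\dr_zZ/Z$ satisfies
\begin{equation}\label{E:ric}
 z\,\dr_zg=\nu^2-z^2-g^2\quad\mbox{on }\big[\sqrt\la R,\Xi(\la)\big),\qquad
 g^\la(\sqrt\la R)=-M(\la,\theta)/\eps<0,
\end{equation}
and tends to $-\infty$ at $\Xi(\la)$. It is strictly decreasing, because $\sqrt\la R>\nu$. We use Sturm's principle in the following form: if two solutions of this Riccati equation are strictly ordered at one point, the smaller one reaches $-\infty$ strictly first.

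\step{The function $\Xi$ is strictly increasing} Let $\la<\la'$. If $\Xi(\la)\le\sqrt{\la'}R$, then $\Xi(\la)<\Xi(\la')$. Otherwise
\[
 g^\la(\sqrt{\la'}R)<-M(\la,\theta)/\eps\le-M(\la',\theta)/\eps=g^{\la'}(\sqrt{\la'}R),
\]
and the same conclusion holds.

\step{We have $\Xi(\frac14)<j_{\nu,1}$} By \eqref{E:R}, $(R/2)^2<\nu^2+2\nu$. Lemma \ref{L:bessel}(i) shows that $J_\nu>0$ on $(0,R/2]$ and that $g_\nu(R/2)>0>g^{1/4}(R/2)$. Since $g_\nu$ solves the same Riccati equation, the claim follows.

\step{Conclusion} On $[\frac14,1)$, the continuous function $\Xi$ takes exactly once each value $j_{\nu,n}<\Xi(1)$, and no other zero of $J_\nu$. By Proposition \ref{P:scalar}, the corresponding points are all the discrete eigenvalues, in increasing order, and they are simple.

For $\la=\mu_n(\theta)$ we have $g^\la=g_\nu$. So $J_\nu'/J_\nu$ is finite and negative on $[\sqrt\la R,j_{\nu,n})$, which gives \eqref{E:interlace}. Formula \eqref{E:L0} was proved in Section \ref{S:zero}. \qed

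\subsection{Proof of Theorem \ref{T:asym}}
(i) Let $\Xi^{[K]}$ be obtained from $\Xi$ by replacing $L$ with its Taylor polynomial $L^{[K]}$ in $\theta$. Since $L$ is regular, $|\Xi-\Xi^{[K]}|\le C\theta^{K+1}$ on $[\frac14,1]$.

By \eqref{E:dkappa}, there is $\kappa_0>0$ such that $L$ and $L^{[K]}$ decrease with $\kappa\in[0,\kappa_0]$ when $\theta$ is small. For $\kappa\ge\kappa_0$ their derivatives in $\la$ are bounded. Thus, for small $\theta$, both $\Xi$ and $\Xi^{[K]}$ have derivative at least $R/2-C\ge1/\theta$ on $[\frac14,1)$. At $\la=\frac14$ both are $\nu+\OO(1)$, which is less than $j_{\nu,1}$ by \eqref{E:olver}.

Consequently $\mu_n$ and $\mu_n^{[K]}$ are the largest $\la\in[\frac14,1]$ such that $\Xi(\la)\le j_{\nu,n}$ and $\Xi^{[K]}(\la)\le j_{\nu,n}$, respectively. They differ by at most $C\theta^{K+2}$.

(ii) If $\sigma_n\le1-\eta$, then $n\le N(\theta)$ and $\frac14\le\mu_n<\sigma_n$. Equation \eqref{E:quant} becomes
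\[
 \mu_n\Big(1+\frac{\sin\theta}{\pi}L(\mu_n,\theta)\Big)^2=\sigma_n .
\]
The left-hand side is a smooth function of $(\mu_n,\theta)$ for $\mu_n<1$, and it reduces to $\mu_n$ at $\theta=0$. After extending $L$ smoothly across $\la=\frac14$, the implicit function theorem shows that $\mu_n$ is a smooth function of $(\sigma_n,\theta)$, independent of $n$. Its Taylor series in $\theta$ is the stated expansion.

Finally $\sigma_n=\frac14(j_{\nu,n}/\nu)^2(\sin\theta/\theta)^2$. For fixed $n$, \eqref{E:olver} and \eqref{E:L0} give \eqref{E:fixed}. \qed

\section{Critical angles and threshold solutions}\label{S:thr}

\subsection{Proof of Theorem \ref{T:count}}
Consider the continuous function
\[
 F(\theta)=\Phi_\nu\big(R+L(1,\theta)\big).
\]
By Theorem \ref{T:quant}, $N(\theta)\ge n$ if and only if $F(\theta)>n$. In other words $N=\lceil F\rceil-1$.

\step{Explicit bounds} We have $G_\nu(2\nu)=c/\theta$ and $R>2\nu$. So \eqref{E:phase} gives
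\begin{equation}\label{E:Flow}
 F(\theta)>c/\theta\qquad\mbox{for all }\theta .
\end{equation}
For $\la=1$, the coefficient of $Z$ in \eqref{E:Z} is at least $\frac34$ on $s\ge0$. Comparison with $\cos(\sqrt3s/2)$ yields $s_*\le\pi/\sqrt3$, that is, $R+L(1,\theta)\le Re^{\theta/\sqrt3}$. As $G_\nu'\le1/\pi$, we deduce from \eqref{E:phase} that
\[
 F(\theta)<\frac c\theta+\frac14+\frac1\theta\Big(\frac{\theta}{\sin\theta}\,e^{\theta/\sqrt3}-1\Big).
\]
The last term has nonnegative Taylor coefficients, and it is less than $0.72$ at $\theta=0.35$. Hence
\begin{equation}\label{E:Fup}
 F(\theta)<c/\theta+1\qquad\mbox{for }\theta\le c .
\end{equation}
For $n\ge2$ we thus have $F(\frac cn)>n>F(\frac c{n-1})$. Since $N$ is non-increasing and $F$ is continuous, we get
\begin{equation}\label{E:Fn}
 \{\theta:N(\theta)\ge n\}=(0,\theta_n),\qquad F(\theta_n)=n,\qquad\frac cn<\theta_n<\frac c{n-1}.
\end{equation}
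Together with $N\ge1$, this proves \eqref{E:count}.

\step{Asymptotics} The quotient $(R+L(1,\theta))/\nu$ is smooth up to $\theta=0$ and equals $2+\frac2\pi L_0(1)\theta+\OO(\theta^2)$. Inserting it in \eqref{E:debye}, we obtain coefficients $c_k$ such that
\[
 F(\theta)\sim\frac c\theta+c_0+\sum_{k\ge1}c_k\theta^k,\qquad c_0=\frac14+\frac{\sqrt3}{2\pi}L_0(1).
\]
By \eqref{E:L0}, this $c_0$ is the constant of the statement. The equation $F(\theta_n)=n$ shows that $c/(n-c_0)$ has a complete expansion in powers of $\theta_n$, of the form $\theta_n+\OO(\theta_n^3)$. Inverting it gives \eqref{E:crit}. The upper and lower limits follow from $N=\lceil F\rceil-1$ and the continuity of $F$. \qed

\subsection{Sign of the solutions on arcs}
In $\Omega_\theta$, each circle $r=r_0<R$ cuts out one arc, which disconnects the guide. We extend the function $\psi$ of Proposition \ref{P:scalar} to $\Omega_\theta$ by symmetry.

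\begin{lem}\label{L:arcs}
Let $\theta\le c$, $\la\in[\frac14,1]$, and suppose that $\Xi(\la)=j_{\nu,n}$. There are radii $r_1<\dots<r_n<R$ such that $(-1)^{n-i}\psi>0$ on the arc $r=r_i$.
\end{lem}

\begin{proof}
Since $c<\pi/9$, we have $\eps<\frac19$ and $\omega^2<1.05$. Put $X=M+\frac19$.

\step{The higher modes} By \eqref{E:am2}, $a_m\ge m-1$, and so $a_m-\eps\ge\frac89(m-1)$ for $m\ge2$. We apply \eqref{E:ground} to $U$, with $w\ge-1$ and $U_1=1$, and find
\[
 \sum_{m\ge2}(a_m-\eps)U_m^2\le M+\eps\le X .
\]
Moreover $|e_m|\le(2m-1)e_1$ on $[0,\pi]$, and $\sum_{k\ge1}k^{-1}(2k+1)^2e^{-2k}<\frac32$. From \eqref{E:psi}, \eqref{E:am} and the Cauchy--Schwarz inequality we get, for $s\le-1$,
\begin{equation}\label{E:high}
 |\psi-Ze_1|\le e_1\sum_{m\ge2}(2m-1)|U_m|e^{-(m-1)}
 \le\Big(\frac98\cdot\frac32\,X\Big)^{1/2}e_1\le1.3\sqrt X\,e_1 .
\end{equation}

\step{The first mode} For $s\le0$ the coefficient of $Z$ in \eqref{E:Z} is less than $0.9^2$. By Sturm comparison, $Z$ is positive on $[-1,0]$ and
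\[
 Z(-1)\ge\cos0.9+\frac{\sin0.9}{0.9}\,M\ge0.52+0.87X\ge2\sqrt{0.52\cdot0.87\,X}>1.3\sqrt X .
\]
In view of \eqref{E:high}, $\psi$ has the strict sign of $Z(s)$ on every arc where $s\le-1$ and $|Z(s)|\ge Z(-1)$.

\step{Choice of the arcs} We take $r_n=Re^{-\eps}$, which corresponds to $s=-1$. Recall that $Z=J_\nu(\sqrt\la\,r)/J_\nu(\sqrt\la\,R)$. As $Z>0$ on $[-1,s_*)$, we have $j_{\nu,n-1}<\sqrt\la\,r_n<j_{\nu,n}$, with $j_{\nu,0}=0$. For $i<n$ we take $r_i=j'_{\nu,i}/\sqrt\la$. There $Z$ has the sign $(-1)^{n-i}$, and $|Z|\ge Z(-1)$ because the successive maxima of $|J_\nu|$ decrease.
\end{proof}

\subsection{Proof of Theorem \ref{T:nodal}}
Let $\psi$ be an eigenfunction with eigenvalue $\la\le1$. By Proposition \ref{P:scalar}, $\Xi(\la)=j_{\nu,n}$ for some $n$, and exactly $n-1$ eigenvalues lie below $\la$.

Courant's argument shows that $\psi$ has at most $n$ nodal domains, even if $\la=1$. Indeed, suppose that there are more. A nonzero combination of the restrictions of $\psi$ to $n$ of them is orthogonal to the first $n-1$ eigenfunctions. Its Rayleigh quotient is $\la$, which is the bottom of the spectrum on that orthogonal complement. So it is an eigenfunction which vanishes on an open set, contradicting analyticity.

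If $n=1$ there is one nodal domain, and $\la<1$ because $N(\theta)\ge1$. Let $n\ge2$. Then $F(\theta)\ge n$. By \eqref{E:Fn}, if $\theta>\theta_2$ then $N=1$ near $\theta$, which excludes $\la<1$, and also $\la=1$ by Proposition \ref{P:known}(iii). Thus $\theta\le\theta_2<c$, and Lemma \ref{L:arcs} applies.

The $n$ arcs of the lemma lie in $n$ distinct nodal domains, since two arcs with the same sign are separated by an arc with the opposite sign. So there are exactly $n$ nodal domains, which proves (i).

For $i<n$, the domain containing the $i$-th arc cannot cross the next arc. Therefore only the last domain meets $\{r>r_n\}$. The function $\psi$ does not change sign there, and does not vanish identically. It follows that $\hat\psi_1\ne0$ in \eqref{E:H}. If $\la=1$, then $b_1=0$ and $\psi\notin L^2$, a contradiction. This proves (ii).

By Proposition \ref{P:scalar}, a threshold solution exists if and only if $F(\theta)$ is an integer, and it is then unique up to a factor. This is the case at each $\theta_n$, by \eqref{E:Fn}. At any other angle $N$ is locally constant, so there is no threshold solution by Proposition \ref{P:known}(iii). Finally a threshold solution is not in $L^2$ by (ii), so that \eqref{E:H} shows that it tends to a nonzero multiple of $\sin y$. This proves (iii). \qed

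\subsection{Conclusion}

\subsubsection{Eigenfunctions}
Formulas \eqref{E:H} and \eqref{E:psi} express every eigenfunction through the single profile $U$, taken at $\la=\mu_n(\theta)$. By the proof of Proposition \ref{P:smooth}, in the coordinates \eqref{E:map} this profile has a complete expansion in integer powers of $\theta$ in $H^1(Q)$, uniformly in $\la\in[\frac14,1]$. The fractional powers found in \cite{DR12} come from the Bessel functions and their zeros.

\subsubsection{What remains open}
We have no closed formula for $L(\la,\theta)$ when $\theta>0$, and the constants in the remainders of Theorem \ref{T:asym} and \eqref{E:crit} are not explicit. At a given angle, choosing between the two values allowed by \eqref{E:count} may therefore require solving \eqref{E:M} numerically. This is not needed when $j_{\nu,n}\le R\le j'_{\nu,n+1}$, since Theorem \ref{T:quant} then gives $N(\theta)=n$.

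As an illustration only, the first term of \eqref{E:crit} is $0.249$ for $n=2$. The numerical values reported for $\theta_2$ are $0.242$ in \cite[\S3.2]{Pan17} and about $\frac\pi2-1.32\simeq0.25$ in \cite[\S3]{CN25}.

\begin{thebibliography}{99}

\bibitem{ABGM91} Y. Avishai, D. Bessis, B. G. Giraud, G. Mantica, \emph{Quantum bound states in open geometries}, Phys. Rev. B 44 (1991), 8028--8034.

\bibitem{Bit13} S. Bittner, B. Dietz, M. Miski-Oglu, A. Richter, C. Ripp, E. Sadurn\'i, W. P. Schleich, \emph{Bound states in sharply bent waveguides: analytical and experimental approach}, Phys. Rev. E 87 (2013), 042912.

\bibitem{BEG02} D. Borisov, P. Exner, R. Gadyl'shin, \emph{Geometric coupling thresholds in a two-dimensional strip}, J. Math. Phys. 43 (2002), 6265--6278.

\bibitem{CLMM93} J. P. Carini, J. T. Londergan, K. Mullen, D. P. Murdock, \emph{Multiple bound states in sharply bent waveguides}, Phys. Rev. B 48 (1993), 4503--4515.

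\bibitem{CN25} L. Chesnel, S. A. Nazarov, \emph{Eigenvalue falls in thin broken quantum strips}, arXiv:2508.08403.

\bibitem{DLR12} M. Dauge, Y. Lafranche, N. Raymond, \emph{Quantum waveguides with corners}, ESAIM Proc. 35 (2012), 14--45.

\bibitem{DR12} M. Dauge, N. Raymond, \emph{Plane waveguides with corners in the small angle limit}, J. Math. Phys. 53 (2012), 123529; arXiv:1201.6471.

\bibitem{ESS89} P. Exner, P. \v Seba, P. \v S\v tov\'i\v cek, \emph{On existence of a bound state in an L-shaped waveguide}, Czech. J. Phys. B 39 (1989), 1181--1191.

\bibitem{ESTV96} P. Exner, P. \v Seba, M. Tater, D. Van\v ek, \emph{Bound states and scattering in quantum waveguides coupled laterally through a boundary window}, J. Math. Phys. 37 (1996), 4867--4887.

\bibitem{LM01} C. M. Linton, P. McIver, \emph{Handbook of Mathematical Techniques for Wave/Structure Interactions}, Chapman \& Hall/CRC, 2001.

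\bibitem{ML71} R. Mittra, S. W. Lee, \emph{Analytical Techniques in the Theory of Guided Waves}, Macmillan, 1971.

\bibitem{NS14} S. A. Nazarov, A. V. Shanin, \emph{Trapped modes in angular joints of 2D waveguides}, Appl. Anal. 93 (2014), 572--582.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Pan17} K. Pankrashkin, \emph{Eigenvalue inequalities and absence of threshold resonances for waveguide junctions}, J. Math. Anal. Appl. 449 (2017), 907--925; arXiv:1606.09620.

\bibitem{SS10} E. Sadurn\'i, W. P. Schleich, \emph{Conformal mapping and bound states in bent waveguides}, arXiv:1011.0694.

\bibitem{Wat44} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
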